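\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
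\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\MapSt}{\underline{\mathrm{Map}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{The Poisson AKSZ construction without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety of dimension $d$. We prove that an $n$-shifted Hamiltonian structure on a system of differential equations over $X$ induces an $(n-d)$-shifted Poisson structure on its derived space of global solutions. This gives an AKSZ theorem for shifted Poisson quotient stacks in which the source is neither proper nor oriented. In particular, the derived stack of all flat connections on $X$, with no condition at infinity, has a global $(2-2d)$-shifted Poisson structure, whose bivector at field-valued points is the one found by Pantev and To\"en. The main step identifies the calculus of variations with the local cohomology, along the diagonals, of the endomorphism dioperad of $R\Gamma(X,\cO_X)$.
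\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{Background}
Many moduli stacks are mapping stacks, and the AKSZ construction \cite{AKSZ} explains where their symplectic and Poisson structures come from. If $Y$ is $\cO$-compact and $d$-oriented and $T$ is $n$-shifted symplectic, then $\MapSt(Y,T)$ is $(n-d)$-shifted symplectic \cite{PTVV}. Tomi\'c \cite{Tom} proved the corresponding statement for the shifted Poisson structures of \cite{CPTVV,Pri}, when the mapping stack is locally of finite presentation. He converts the Poisson structure into a Lagrangian thickening and transgresses the latter. Both arguments integrate differential forms over $Y$, so both need $Y$ to be compact.

This leaves out a basic moduli problem: the stack $\Vect^\nabla(X)$ of flat connections on a smooth variety $X$ which is not proper. It contains connections with arbitrarily irregular singularities at infinity. In general it is not an Artin stack, and its tangent complex is not perfect in families. The analogous stack of local systems is $(2-2\dim X)$-shifted Poisson \cite{PT1}. For connections, Pantev and To\"en \cite{PT2} showed that restriction to the formal boundary is isotropic, and Lagrangian at field-valued points. Tomi\'c deduced a Poisson structure on the formal neighborhood of each such point, and left the existence of a global structure open \cite[\S 3.3.1]{Tom}.

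We remove both properness and orientability from the AKSZ construction. Let $X$ be smooth and quasi-projective of dimension $d$. Let $\fa$ be a Lie algebroid of rank $r$ on $X$, and let $Y=[X/\fa]$ be the quotient by its formal groupoid. The line bundle $\kappa=\det\fa\otimes\omega_X$ has a canonical flat $\fa$-connection. A \emph{co-orientation} of $Y$ is a flat section $s$ of $\kappa^{-1}$, which is allowed to have zeros. The de Rham and Dolbeault stacks of $X$ have canonical co-orientations. A co-orientation of $X$ itself is an anticanonical section.

\begin{thmintro}[\ref{thm:aksz}]\label{A}
Let $T=[Z/G]$ be the quotient of a dg manifold by an affine algebraic group. A co-orientation $s$ of $Y$ determines a map
\[\Pois(T,n)\longrightarrow \Pois\bigl(\MapSt(Y,T),\,n-d-r\bigr).\]
At a point $x$, the bivector of the image of $\pi$ is the Gysin image of $s\cdot x^*\pi_2$ along the diagonal.
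\end{thmintro}

As in \cite{CPTVV,Tom}, a Poisson structure is a flat family of Poisson structures on the formal neighborhoods of all points. Definition \ref{def:pois} gives the precise version that we use, which does not ask for a perfect tangent complex.

\begin{thmintro}[\ref{thm:vect}]\label{B}
For every smooth quasi-projective variety $X$ of dimension $d$, the stack $\Vect^\nabla(X)$ has a canonical $(2-2d)$-shifted Poisson structure. At a field-valued point $\cF$, its bivector corresponds under Poincar\'e duality to the map
\[H^\bullet_{\dR,c}(X,\End\,\cF)\longrightarrow H^\bullet_{\dR}(X,\End\,\cF)\]
which forgets supports.
\end{thmintro}

\subsection*{Strategy}
To transgress a form one pushes forward along $X\to *$. To transgress a bivector one only has to push forward along the diagonal, which is always proper. The difficulty is to prove the Jacobi identity, with all its higher homotopies, coherently over a stack with no finiteness properties.

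The Jacobi identity holds on the nose for brackets whose kernels are delta functions, such as the Hamiltonian structures of the calculus of variations. These brackets are not polyvector fields on the space of global sections, because a delta function is not a function on $X\times X$. We show that they become polyvector fields after a shift. This has nothing to do with mapping stacks, and it holds for any system of differential equations.

\begin{thmintro}[\ref{thm:int}]\label{C}
Let $\cM$ be a prestack with a local atlas over $X$ (Definition \ref{def:local}), that is, one whose formal neighborhoods are presented as spaces of global solutions of differential equations on $X$. There is a canonical map
\[\Ham(\cM,n)\longrightarrow\Pois(\cM,n-d)\]
from $n$-shifted Hamiltonian structures to $(n-d)$-shifted Poisson structures. It comes from a morphism, in the homotopy category of graded dg Lie algebras, from variational polyvectors to polyvectors.
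\end{thmintro}

For the proof, let $A$ be a commutative model of $R\Gamma(X,\cO_X)$. The complex $\Hom_k(A^{\otimes m},A^{\otimes p})$ of all multilinear operations defines a quasi-coherent complex on $X^{m+p}$. It is very large when $X$ is not proper. However, its local cohomology along the small diagonal sits in the single degree $d(p-1)$, and there it is the sheaf of local functionals (Proposition \ref{prop:tau}). Composition of operations becomes the composition given by variational derivatives (Proposition \ref{prop:comp}). Concentration in one degree lets us lift this identification to a zigzag of dg dioperads (Theorem \ref{thm:K}).

The zigzag depends on $X$ alone. Everything that we deduce from it is strictly functorial in the point of the moduli stack, so no gluing problem remains. Theorem \ref{A} follows by applying Theorem \ref{C} to the classical transgression formula.

\subsection*{Other things contained in this paper}
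Theorem \ref{A} also covers Higgs bundles, logarithmic connections, open Calabi--Yau varieties, and varieties with an arbitrary anticanonical section (Example \ref{ex:sources}). Theorem \ref{C} applies to the Euler--Lagrange equations of any algebraic variational problem (Example \ref{ex:EL}).

Two things are not done here. We do not treat targets which are not quotient stacks. We also compare our structures with those of \cite{PT2,Tom} only through their bivectors. Thus Theorem \ref{B} gives a global structure with the expected bivector, but we do not prove that its higher components at a field-valued point agree with those of \cite[\S3.3.1]{Tom}.

\subsection*{Relation with other work}
The idea of deriving a Poisson AKSZ construction from a dioperad of operations supported near the diagonal is due to Johnson-Freyd \cite{JF}. He works with chains on an oriented smooth manifold, not necessarily compact, and with the formal neighborhood of one point as target. Theorem \ref{thm:K} is an algebraic counterpart of his result. Local cohomology takes the place of tubular neighborhoods, and all differential operators are built in. This is what allows coefficients in families of irregular connections.

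On a proper curve, the passage from coisson algebras to shifted Poisson structures on chiral homology is due to Beilinson and Drinfeld \cite[Chapter 4]{BD}. For proper sources with an anticanonical divisor and symplectic targets, see \cite{Cal,Spa}. According to \cite{Tom}, Melani and Pourcelot are developing an integration along the fibers for Poisson structures. Related brackets appear on current algebras in \cite{AY,NP} and on derived spaces of flat connections in \cite{Mer}. Betti mapping stacks are quantized in \cite{FGK}.

\section{Preliminaries}
We work over a field $k$ of characteristic zero, with cohomological grading and the Koszul sign rule. Throughout, $X$ is smooth and quasi-projective of pure dimension $d$, and $\omega=\omega_X$. We use the following notation:
\begin{itemize}
\item $\Delta$ is the small diagonal of any power $X^N$, or its inclusion;
\item $D(X^N)$ is the unbounded derived category of quasi-coherent sheaves;
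\item $D_\Delta$ consists of the complexes whose cohomology sheaves are set-theoretically supported on $\Delta$;
\item $D^{\le i}_\Delta\subset D_\Delta$ consists of those with no cohomology above degree $i$.
\end{itemize}

\subsection{A model for derived sections}
Choose a torsor $X'\to X$ under a vector bundle, with $X'$ affine \cite{Jou}. Let $J\to X$ be the scheme of infinite jets of its sections. It is the limit of a tower of vector bundle torsors starting with $X'$, so it is affine. It carries a flat connection over $X$. Let $\cA$ be the direct image on $X$ of the relative de Rham complex $\Omega^\bullet_{J/X}$, with differential $d_A$, and put
\[A=\Gamma(X,\cA).\]
Then $\cA$ is a commutative dg algebra in left $\cD_X$-modules; compare \cite[\S4.1]{BD}. The connection identifies $\Omega^\bullet(J)$ with $\Gamma(X,\cA\otimes\Omega^\bullet_X)$. By the polynomial Poincar\'e lemma, $\cO_X\to\cA$ is locally a homotopy equivalence of complexes of $\cO_X$-modules. If $X$ is affine, one can take $X'=X$ and $\cA=\cO_X$.

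The scheme $J^N$ is affine, and it is affine over $X^N$. Hence a dg $A^{\otimes N}$-module $M$ is the module of global sections of a quasi-coherent dg $\cA^{\boxtimes N}$-module $M^\sim$. We regard $M^\sim$ as an object of $D(X^N)$. A map of modules is a \defterm{local equivalence} if it becomes invertible there. For a bounded complex $C$ of vector bundles on $X^N$, put
\[A(C)=\Gamma(X^N,\cA^{\boxtimes N}\otimes C).\]
As a graded $A^{\otimes N}$-module, it is finitely generated and projective.

\begin{lm}\label{lm:model}
For $M$ and $C$ as above, we have
\begin{align*}
M\otimes_{A^{\otimes N}}A(C)&\simeq R\Gamma(X^N,M^\sim\otimes C),\\
\Hom_{A^{\otimes N}}(A(C),M)&\simeq R\Hom(C,M^\sim).
\end{align*}
Forgetting the action of some factors of $A^{\otimes N}$ corresponds to the derived direct image along the projection which forgets these factors.
\end{lm}
\begin{proof}
The left-hand sides are the global sections of $M^\sim\otimes C$ and $M^\sim\otimes C^\vee$. The terms of these complexes, and those of $M^\sim$, are direct images of quasi-coherent sheaves on the affine scheme $J^N$. They are therefore acyclic for global sections and for projections. These functors have finite cohomological dimension, so unbounded complexes of acyclic sheaves compute them.
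\end{proof}

\begin{lm}\label{lm:detect}
Let $M\in D^{\le0}_\Delta$. Suppose that $\Hom(F[i],M)=0$ for all $i\geq0$ and all coherent sheaves $F$ supported on $\Delta$. Then $M=0$.
\end{lm}
\begin{proof}
Let $I$ be the ideal of $\Delta$. The scheme $X^N$ is covered by affine opens $U$, each the non-vanishing locus of a section of an ample line bundle $L$. Since $M=R\Gamma_\Delta M$, we have
\[H^{-i}(U,M)=\colim_{a,b}\Hom\bigl(L^{-a}\otimes\cO/I^b[i],M\bigr)=0\]
for every $i\geq0$.
\end{proof}

\subsection{Dioperads}
A \defterm{dioperad} $\cP$ \cite{Gan} has a complex $\cP(m,p)$ of operations with $m$ inputs and $p$ outputs, with an action of $\Sigma_m\times\Sigma_p$. It has a unit, and compositions which plug one output of an operation into one input of another. The axioms say that every directed tree of operations has a well-defined composite. We always take $m\geq0$ and $p\geq1$. The basic example is $\End_V(m,p)=\Hom(V^{\otimes m},V^{\otimes p})$.

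Put
\[\Tot^p(\cP)=\prod_{m\geq0}\cP(m,p)_{\Sigma_m\times\Sigma_p}.\]
The commutator of the sum of all compositions is a Lie bracket \cite{MV}. It sends $\Tot^p\otimes\Tot^q$ to $\Tot^{p+q-1}$. We call $p$ the \defterm{weight}.

Shifts are recorded by the dioperads
\[\Lambda_e(m,p)=\Hom\bigl(k[e],k[e]^{\otimes p}\bigr).\]
Plugging the $j$th output of $\beta$ into any input of $\alpha$ means applying $\alpha$ to the $j$th tensor factor of the value of $\beta$. These are the shifted Frobenius dioperads; compare \cite{JF}. We have $\Lambda_e(m,1)=k$ and $\Lambda_e\otimes\Lambda_f\cong\Lambda_{e+f}$.

Suppose that we are given a map of dg algebras $A\to\cP(1,1)$. Then $\cP(m,p)$ is a dg $A^{\otimes(m+p)}$-module, and compositions are balanced over $A$. To describe them on sheaves, let $M\in D(X^{m+p})$ and $M'\in D(X^{m'+q})$, and choose an input coordinate of $M$ and an output coordinate of $M'$. Pull both complexes back to the power of $X$ in which these two coordinates are identified. Take their derived tensor product, and then the derived direct image forgetting the common coordinate. Call the result $M\circ M'$.

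The derived tensor product over $\cO$ maps to the ordinary tensor product over $\cA$. By Lemma \ref{lm:model}, the compositions of $\cP$ therefore give morphisms
\begin{equation}\label{eq:dercomp}
\cP(m,p)^\sim\circ\cP(m',q)^\sim\longrightarrow\cP(m+m'-1,p+q-1)^\sim .
\end{equation}
They are associative and natural in $\cP$.

\subsection{Local functionals}
For a vector bundle $E$ on $X$, put $E^!=E^\vee\otimes\omega$. A \defterm{local functional} on vector bundles $E_1,\dots,E_N$ is a polydifferential operator
\[E_1\times\dots\times E_N\longrightarrow\omega,\]
taken modulo divergences. A divergence is the de Rham differential of a polydifferential operator with values in $\Omega_X^{d-1}$. We write $\int$ for the class of an operator; nothing is being integrated. Local functionals form a quasi-coherent sheaf on $X^N$ supported on $\Delta$:
\[\Loc(E_1,\dots,E_N)=(E_1^!\boxtimes\dots\boxtimes E_N^!)\otimes\Delta_+\cO_X,\]
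where $\Delta_+$ is the direct image of left $\cD$-modules. By integration by parts, for each $j$, a local functional is the same thing as a polydifferential operator from the other $E_i$ to $E_j^!$. This operator is its $j$th \defterm{variational derivative}.

Put
\[\cL(m,p)=\Loc(\underbrace{\cO,\dots,\cO}_{m},\underbrace{\omega,\dots,\omega}_{p}).\]
We call the first $m$ arguments inputs and the others outputs. The variational derivative at an output takes values in $\cO$, so it can be substituted into an input of another functional. These substitutions satisfy the axioms of a dioperad.

The same definitions make sense for operators with coefficients in $\cA$, since these act on $\cA$-valued sections. Taking global sections, we obtain a dg dioperad $\cL_A$. The natural map $\cL(m,p)\to\cL_A(m,p)^\sim$ is a quasi-isomorphism compatible with compositions, and we use it to identify the two in $D(X^{m+p})$.

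Let $\cB\subset\cL_A$ be the subdioperad of operations with one output. It consists of the polydifferential operators with coefficients in $\cA$, and $A\subset\cB(1,1)$.

We need two standard facts on closed embeddings; see \cite[\S\S1.5--1.7]{HTT}.
\begin{enumerate}
\item[(D1)] The complex $R\cH om(\cO_\Delta,\cL(m,p))$ is concentrated in degree zero. It is the sheaf $\omega^{1-p}$ of functionals of order zero
\[\int g\,f_1\cdots f_m\,\xi_1\cdots\xi_p,\qquad g\in\omega^{1-p}.\]
This is the Koszul computation behind Kashiwara's equivalence.
\item[(D2)] There is a \defterm{Gysin morphism}
\[\gamma_p:\cL(0,p)=\Delta_+\cO_X\longrightarrow\cO_{X^p}\otimes\Lambda_d(0,p)\]
in the derived category of $\cD$-modules. It identifies its source with $R\Gamma_\Delta$ of its target. Gysin morphisms are transitive for composites of closed embeddings, and $\gamma_p$ is $\Sigma_p$-equivariant.
\end{enumerate}
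In terms of right $\cD$-modules, $\gamma_p$ is the trace $\Delta_+\omega[d]\to(\omega[d])^{\boxtimes p}$ of dualizing complexes. This fixes the signs in (D2) and accounts for $\Lambda_d$.

\section{Operations supported on the diagonal}
Consider the dioperad of all $k$-multilinear operations on $A$, shifted as follows:
\[\cE(m,p)=\Hom_k(A^{\otimes m},A^{\otimes p})\otimes\Lambda_d(m,p).\]
Polydifferential operators act on $A$, so there is a map $\cB\to\cE$. We will extend it to $\cL_A$ up to homotopy.

\subsection{Local cohomology of the endomorphism dioperad}
Let $\pr:X^{m+p}\to X^p$ be the projection to the outputs. In both $\cL$ and $\cE$, write $\ev$ for the insertion of the function $1$ into all inputs. Note that $\cE(0,p)^\sim\simeq\cO_{X^p}\otimes\Lambda_d(0,p)$.

\begin{lm}\label{lm:adj}
For every $M\in D(X^{m+p})$, composition with $\ev$ is a bijection
\[\Hom\bigl(M,\cE(m,p)^\sim\bigr)\longrightarrow\Hom\bigl(R\pr_*M,\cE(0,p)^\sim\bigr).\]
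\end{lm}
\begin{proof}
Both sides are cohomological functors of $M$ which send sums to products. It is enough to treat the shifts of $L_1\boxtimes L_2$, for line bundles $L_1$ on $X^m$ and $L_2$ on $X^p$, because these objects generate. By Lemma \ref{lm:model}, both sides are then computed by the complex
\[\Hom_k\bigl(A(L_1),A(L_2^\vee)\bigr)\otimes\Lambda_d(0,p),\]
and the map is the identity.
\end{proof}

Let
\[\tau:\cL(m,p)\longrightarrow\cE(m,p)^\sim\]
be the morphism which corresponds to $\gamma_p\circ\ev$. It is equivariant, and it commutes with the insertion of $1$ into any input. For $p=1$ it is induced by $\cB\to\cE$. Each of these assertions can be checked after composing with $\ev$.

\begin{prop}\label{prop:tau}
The morphism $\tau$ identifies $\cL(m,p)$ with $R\Gamma_\Delta\cE(m,p)^\sim$. In particular, for $M\in D_\Delta^{\le0}$,
\[\Hom\bigl(M,\cE(m,p)^\sim\bigr)=\Hom\bigl(M,\cL(m,p)\bigr)=\Hom\bigl(\cH^0M,\cL(m,p)\bigr).\]
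\end{prop}
\begin{proof}
The sheaves $\Delta_*F$, for $F$ a vector bundle on $X$, generate $D_\Delta$. So we must show that $R\Hom(\Delta_*F,\tau)$ is invertible. By Lemma \ref{lm:adj}, this map is the composite
\begin{align*}
R\Hom_{X^{m+p}}\bigl(\Delta_*F,\cL(m,p)\bigr)
&\xrightarrow{\ \ev\ }R\Hom_{X^p}\bigl(\Delta_*F,\cL(0,p)\bigr)\\
&\xrightarrow{\ \gamma_p\ }R\Hom_{X^p}\bigl(\Delta_*F,\cE(0,p)^\sim\bigr).
\end{align*}
By (D1), the first arrow is the identity of $R\Gamma(X,F^\vee\otimes\omega^{1-p})$, since $\ev$ does not change the coefficient $g$. The second is invertible by (D2). The last equality in the statement holds because $\cL(m,p)$ is a sheaf.
\end{proof}

\begin{prop}\label{prop:comp}
The morphisms $\tau$ commute with the compositions \eqref{eq:dercomp}.
\end{prop}
\begin{proof}
We compare two morphisms from $\cL(m,p)\circ\cL(m',q)$ to a component of $\cE^\sim$. By Lemma \ref{lm:adj}, we may insert $1$ into all the remaining inputs. Insertion commutes with $\tau$ and with compositions, so we can assume that $m=1$ and $m'=0$.

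Let $y$ be the coordinate of $X^q$ along which we compose. Let $i:X^q\to X^{p+q-1}$ be the closed embedding which repeats $y$ a total of $p$ times. The sheaf $\cL(1,p)$ is the transfer bimodule $\cD_{X^p\leftarrow X}$. It is flat over both $\cO_y$ and $\cD_y$. Passing from $\otimes_{\cO_y}$ to $\otimes_{\cD_y}$ thus gives a natural transformation of exact functors
\[\theta_M:\cL(1,p)\circ M\longrightarrow i_+M\]
on left $\cD_{X^q}$-modules. We need two instances of it.
\begin{itemize}
\item For $M=\Delta_+\cO_X$, it is the composition of $\cL$, under $i_+\Delta_+=\Delta_+$. Indeed, composition is balanced over $\cD_y$, is $\cD$-linear in the other variables, and multiplies the coefficients of functionals of order zero.
\item For $M=\cO_{X^q}$, it is $\ev\boxtimes\mathrm{id}$, with values in $i_+\cO_{X^q}=\cL(0,p)\boxtimes\cO_{X^{q-1}}$.
\end{itemize}

Now apply $\tau$ to both factors and compose in $\cE$. By the definition of $\tau$, this means applying $\gamma_q$, then $\ev\boxtimes\mathrm{id}$, and then $\gamma_p\boxtimes\mathrm{id}$. The last map is the Gysin morphism of $i$. Since $\gamma_q$ is a morphism in the derived category of $\cD$-modules, naturality of $\theta$ rewrites the result as the composition of $\cL$ followed by
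\[i_+\Delta_+\cO_X\xrightarrow{\,i_+\gamma_q\,}i_+\cO_{X^q}[d(q-1)]\longrightarrow\cO_{X^{p+q-1}}[d(p+q-2)].\]
This composite is $\gamma_{p+q-1}$, by transitivity.
\end{proof}

\subsection{Lifting to dioperads}
The preceding statements take place in derived categories. We now supply all the higher homotopies.

\begin{thm}\label{thm:K}
There is a diagram of dg dioperads under $\cB$
\[\cL_A\xleftarrow{\ \rho\ }\cK\xrightarrow{\ \eps\ }\cE\]
such that $\cK(m,1)=\cB(m,1)$, each component of $\rho$ is a local equivalence, and $\eps=\tau\rho$ in each $D(X^{m+p})$.
\end{thm}

We build $\cK$ by attaching cells. Every coherent sheaf $F$ on $X^{m+p}$ supported on $\Delta$ has a finite resolution $C_F$ by vector bundles. Fix one for each isomorphism class. A \defterm{cell of dimension $i\geq0$} is a module $A(C_F[i])$, with $p\geq2$.

Let $\cP$ be a dioperad under $\cB$. We attach a cell of dimension $0$ by adjoining it freely. We attach a cell of dimension $i+1$ by freely adjoining a null-homotopy of a given chain map $A(C_F[i])\to\cP(m,p)$. In both cases the adjoined map is required to be $A^{\otimes(m+p)}$-linear.

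\begin{lm}\label{lm:cells}
Suppose that all $\cP(m,p)^\sim$ lie in $D_\Delta^{\le0}$. Let $\cP'$ be obtained from $\cP$ by attaching a set of cells. Then all $\cP'(m,p)^\sim$ lie in $D^{\le0}_\Delta$. If the cells have positive dimension, then $\cH^0\cP(m,p)^\sim\to\cH^0\cP'(m,p)^\sim$ is surjective.
\end{lm}
\begin{proof}
Filter $\cP'$ by the number of cells used. This filtration is increasing and exhaustive, and it starts with $\cP$. Its graded pieces are direct sums indexed by directed trees with old vertices, labelled by $\cP$, and new vertices, labelled by cells. We compose adjacent old vertices and insert units where necessary. Then every internal edge joins an old vertex to a new one, and every external edge ends at an old vertex. The summand of a tree is the tensor product of its labels, taken over $A$ along the internal edges. Taking coinvariants under symmetries is harmless in characteristic zero.

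Let $e$ be the total number of edges. Each edge meets exactly one old vertex. So the external product of the old labels is a complex $M$ on $X^e$, with cohomology in degrees $\le0$. The new labels give a bounded complex $C$ of vector bundles on $X^e$, in degrees $\le0$. By Lemma \ref{lm:model}, the sheaf of the summand is the derived direct image of $M\otimes C$ along the projection to the external edges.

On the support of $M\otimes C$, the coordinates of the edges at any vertex are equal. The tree is connected, so $M\otimes C$ lies in $D_\Delta^{\le0}$. It lies in $D^{\le-1}_\Delta$ if some cell has positive dimension. There is at least one external edge, so the projection is finite on every infinitesimal neighborhood of $\Delta$. Its derived direct image is therefore t-exact on $D_\Delta$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Consider a dioperad $\cP$ under $\cB$ with maps $\rho:\cP\to\cL_A$ and $\eps:\cP\to\cE$ under $\cB$. Call it \emph{matched} if its components lie in $D_\Delta^{\le0}$ and $\eps=\tau\rho$ on each of them. By Proposition \ref{prop:tau}, this equality is an equality of two maps of sheaves
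\begin{equation}\label{eq:H0}
\cH^0\cP(m,p)^\sim\longrightarrow\cL(m,p).
\end{equation}
The dioperad $\cK_0=\cB$ is matched.

\emph{Generators.} Take every $(m,p)$ with $p\geq2$, every $F$, and every map $u:F\to\cL(m,p)$. By Lemma \ref{lm:model}, we can represent $u$ and $\tau u$ by chain maps from $A(C_F)$ to $\cL_A(m,p)$ and to $\cE(m,p)$. Attach one cell of dimension zero for each $u$, and use these chain maps to extend $\rho$ and $\eps$. Call the result $\cK_1$.

Each component of $\cK_1$ is the direct sum of the tree summands described in Lemma \ref{lm:cells}. The sheaf of such a summand is the iterated $\circ$-product of its labels. We have $\eps=\tau\rho$ on every label, hence on the summand by Proposition \ref{prop:comp}. So $\cK_1$ is matched.

\emph{Relations.} Suppose that $\cK_j$ is matched, with $j\geq1$. Consider all chain maps
\[f:A(C_F[i])\longrightarrow\cK_j(m,p),\qquad i\geq0,\quad p\geq2,\]
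such that $\rho f$ is null-homotopic. Then $\eps f=\tau\rho f$ vanishes in the derived category, so it is also null-homotopic, by Lemma \ref{lm:model}. Attach a cell of dimension $i+1$ along each $f$. Extend $\rho$ and $\eps$ by choosing null-homotopies, and call the result $\cK_{j+1}$. By Lemma \ref{lm:cells}, the map $\cK_j\to\cK_{j+1}$ is surjective on $\cH^0$. So the two maps \eqref{eq:H0} still agree, and $\cK_{j+1}$ is matched.

\emph{Conclusion.} The union $\cK$ of the $\cK_j$ is matched. Any operation involving a cell has at least two outputs, so $\cK(m,1)=\cB(m,1)$. Fix $p\geq2$, and let $M$ be the fiber of $\rho:\cK(m,p)^\sim\to\cL(m,p)$.

The sheaf $\cL(m,p)$ is the union of its coherent subsheaves. So the generators make $\rho$ surjective on $\cH^0$, and $M\in D_\Delta^{\le0}$. Every chain map from $A(C_F[i])$ to $\cK(m,p)$ factors through some $\cK_j$. So the relations make
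\[\Hom\bigl(F[i],\cK(m,p)^\sim\bigr)\longrightarrow\Hom\bigl(F[i],\cL(m,p)\bigr)\]
injective for $i\geq0$. Since $\Hom(F[i+1],\cL(m,p))=0$, the long exact sequence gives $\Hom(F[i],M)=0$. Lemma \ref{lm:detect} shows that $M=0$.
\end{proof}

\begin{remark}\label{rem:unique}
Let $\cK$ and $\cK'$ come from two sets of choices. Their coproduct under $\cB$ is obtained by attaching the cells of $\cK'$ to $\cK$, so the same argument shows that it is matched. Running the construction from this coproduct gives a third diagram as in the theorem, which receives maps from the first two. Consequently, the maps built from $\cK$ below do not depend on these choices, up to homotopy.
\end{remark}

\section{Shifted Poisson structures}
\subsection{Charts and atlases}
Let $S$ be a smooth affine scheme. Let $R=\Omega^\bullet(S)$ be its de Rham algebra, and $R^+$ the ideal of forms of positive degree. Let $\bar V$ be a graded projective $\cO(S)$-module, of any rank, and put $V=\bar V\otimes_{\cO(S)}R$. The \defterm{$n$-shifted polyvectors} of weight $p$ are
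\[\Pol^p(V,n)=\prod_{m\geq0}\Hom_R\bigl(\Sym^m_RV,\ \Sym^p_R(V[-n-1])\bigr)[n+1].\]
This is $\Tot^p(\End_V\otimes\Lambda_{-n-1})$, where $\End_V$ is taken over $R$, and its bracket is the Schouten bracket. Weight one consists of the formal vector fields.

A term with $m$ inputs and coefficients in $\Omega^j(S)$ is given the \defterm{level} $m-1+2j$. Levels add under the bracket, and $\Pol^p$ is the product of its components of fixed level.

\begin{defn}
A \defterm{chart} over $S$ is a module $V$ as above with an operator $Q=\nabla+q$. Here $\nabla:V\to V$ has degree one and satisfies the Leibniz rule over $R$. The element $q\in\Pol^1$ has degree one and constant term in $R^+V$. We require that
\begin{equation}\label{eq:Q}
\nabla^2+[\nabla,q]+\tfrac12[q,q]=0.
\end{equation}
A \defterm{change of coordinates} is a formal isomorphism $g\circ\exp(\zeta)$, where $g$ comes from an isomorphism of the modules $\bar V$, and $\zeta$ is a vector field of degree zero and positive level.
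\end{defn}

So a chart is a curved $L_\infty$-algebra $V[-1]$ over $R$. The level zero part of $Q$ makes $\bar V$ a complex, the \defterm{tangent complex}. The operator $[Q,-]$ is a differential on polyvectors, and we put
\[\Pois(V,n)=\underline{\mathrm{MC}}\Bigl(\prod_{p\geq2}\Pol^p(V,n)\Bigr).\]
This is the Maurer--Cartan space of a pronilpotent dg Lie algebra. A morphism of such Lie algebras which is a quasi-isomorphism in each weight induces an equivalence of Maurer--Cartan spaces \cite{DR}.

Let $\cM$ be a prestack with a deformation theory, and let $x:S\to\cM$. The formal neighborhoods of the points of $x$ form a flat family
\[\cM_x=\cM\times_{\cM_\dR}S_\dR\longrightarrow S_\dR .\]
Such families are described by curved $L_\infty$-algebras over $R$; see \cite{CCN}. The tangent complex of the chart is then $x^*\bT_\cM$. In all our examples $\cM(S)$ is an ordinary groupoid for smooth $S$, so the pairs $(S,x)$ form an ordinary category.

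\begin{defn}\label{def:pois}
An \defterm{atlas} of $\cM$ assigns to each $(S,x)$, with $S$ smooth and affine, a chart $V_x$ describing $\cM_x$. It assigns to each morphism $(S',x')\to(S,x)$ a change of coordinates $V_{x'}\cong V_x\otimes_RR'$ preserving $Q$, compatibly with composition. The space of \defterm{$n$-shifted Poisson structures} is
\[\Pois(\cM,n)=\holim_{(S,x)}\Pois(V_x,n).\]
The \defterm{bivector} of $\pi$ at $x$ is the constant term of $\pi_2$ modulo $R^+$. It is a cohomology class of degree $n$ in $\bar V_x\otimes_{\cO(S)}\bar V_x$.
\end{defn}

\begin{remark}
This is the definition by formal localization of \cite{CPTVV,Tom}, written in coordinates, with two conventions. First, polyvectors are tensors in the tangent complex, which makes sense without perfectness. Second, we test on smooth schemes only. The singular and derived directions of $\cM$ are contained in the charts, and smooth schemes suffice for crystals by resolution of singularities and h-descent \cite{GR}. A Poisson structure on an Artin stack in the sense of \cite{CPTVV,Pri} gives one in our sense by restriction along the formally \'etale maps $\cM_x\to\cM$. Our proofs use only Definition \ref{def:pois}, with the explicit atlases below.
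\end{remark}

\subsection{Quotient stacks}\label{sec:quot}
By a dg manifold $Z$ we mean a smooth variety $Z^0$ with a sheaf of commutative dg algebras $\cO_Z$ which, as a graded algebra, is locally freely generated over $\cO_{Z^0}$ by finitely many elements of negative degree. Let an affine algebraic group $G$ act on $Z$, and put $T=[Z/G]$.

A map $w$ from a smooth affine scheme $W$ to $T$ consists of a $G$-torsor $P\to W$ and an equivariant map $z$ from $P$ to the classical locus of $Z$. Let
\[\cC_w=\Gamma\bigl((\Omega^\bullet_P\boxtimes\cO_Z)^\wedge\bigr)^G,\]
where we complete along the graph of $z$. This is the Chevalley--Eilenberg algebra of $T\times_{T_\dR}W_\dR$. It is a dg algebra over $\Omega^\bullet(W)$, and its formation commutes with completed base change in $W$.

Since $W$ is affine, we can choose a connection on $P$ and equivariant formal coordinates along the graph. They identify $\cC_w$ with the algebra of formal functions on
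\[\Omega^\bullet(W)\otimes\bT_w,\qquad\text{where}\quad\bT_w=\ad P[1]\oplus(z^*T_Z)/G .\]
The constant term of the differential consists of the curvature and the covariant derivative of $z$. We get a chart of finite rank, and functoriality of $\cC_w$ makes these charts into an atlas of $T$.

\begin{example}\label{ex:BG}
For $T=BG$, the vector field is $Q\phi=F+\nabla\phi+\frac12[\phi,\phi]$, where $F$ is the curvature. An element $c\in(\Sym^2\fg)^G$ defines a constant bivector. It commutes with itself. It is preserved by $Q$ and by all transition maps, because $c$ is invariant. So it is a point of $\Pois(BG,2)$. Likewise, a Poisson bivector on a smooth variety $Z$ defines a point of $\Pois(Z,0)$.
\end{example}

\subsection{Integration of Hamiltonian structures}
Let $E$ be a graded vector bundle of finite rank on $X\times S$, and take
\[\bar V=\Gamma(X\times S,\cA\otimes E).\]
Then $V$ is finitely generated and projective over $A\otimes R$. Let $V^\vee$ be its dual over this ring. For a dioperad $\cP$ under $\cB$, put
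\[\cP_V(m,p)=V^{\otimes_Rp}\otimes_{A^{\otimes p}\otimes R}\bigl(\cP(m,p)\otimes R\bigr)\otimes_{A^{\otimes m}\otimes R}(V^\vee)^{\otimes_Rm}.\]
The pairing of $V^\vee$ with $V$ makes $\cP_V$ a graded $R$-linear dioperad. We set
\[\Pol^p_\cP(V,n)=\Tot^p(\cP_V\otimes\Lambda_{-n-1}),\]
with levels defined as before.

For $\cP=\cL_A$ we write $\Pol_\loc(V,n)$. These are the \defterm{variational polyvectors}. Up to the shift by $n+1$, they are the local functionals of fields $\phi\in E$ and $\xi\in E^![n+1]$, with coefficients in $\cA\otimes R$. The weight is the degree in $\xi$. The bracket pairs the variational derivatives in $\phi$ and $\xi$, so it is the usual variational Schouten bracket.

\begin{defn}\label{def:local}
A \defterm{local chart} over $S$ is a module $V$ of this form with $Q=\nabla+q$, subject to the following conditions.
\begin{itemize}
\item The operator $\nabla$ has degree one and satisfies the Leibniz rule over $A\otimes R$.
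\item The element $q\in\Pol^1_\loc$ has degree one and constant term in $R^+V$, and \eqref{eq:Q} holds in $\Pol^1_\loc$.
\item The level zero part of $Q$ is $d_A+\partial$, where $\partial$ is an $\cO_S$-linear differential operator of degree one on $E$.
\end{itemize}
A change of coordinates $g\circ\exp(\zeta)$ is \defterm{local} if $g$ is $A$-linear and $\zeta\in\Pol^1_\loc$. An atlas is \defterm{local} if its charts and its changes of coordinates are local.
\end{defn}

Thus a local chart is the derived space of global formal solutions of a family of nonlinear differential equations, with linearization $(E,\partial)$. An \defterm{$n$-shifted Hamiltonian structure} on it is a Maurer--Cartan element of $\prod_{p\geq2}\Pol^p_\loc(V,n)$, for the differential $[Q,-]$. For a prestack with a local atlas, $\Ham(\cM,n)$ denotes the homotopy limit of these Maurer--Cartan spaces.

\begin{thm}\label{thm:int}
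For each local chart there are morphisms of weight-graded dg Lie algebras
\[\Pol_\loc(V,n)\xleftarrow{\ \rho\ }\Pol_\cK(V,n)\xrightarrow{\ \eps\ }\Pol(V,n-d),\]
and $\rho$ is a quasi-isomorphism in each weight. They commute strictly with base change and with local changes of coordinates. For a prestack with a local atlas, they induce a map
\[\Ham(\cM,n)\longrightarrow\Pois(\cM,n-d).\]
\end{thm}
\begin{proof}
Let $\cP$ be a dioperad under $\cB$. The operator $\nabla$ and the differential of $\cP$ together define a derivation of $\cP_V$. Its square is the bracket with the $A\otimes R$-linear endomorphism $\nabla^2$. The element $q$ maps to $\Pol^1_\cP$. By \eqref{eq:Q}, the operator $[Q,-]=\nabla+[q,-]$ is a differential on $\Pol_\cP$, natural in $\cP$.

Operations of $\cE_V$ act on $V$, which gives a map $\cE_V\to\End_V\otimes\Lambda_d$. Since $\Lambda_d\otimes\Lambda_{-n-1}\cong\Lambda_{-(n-d)-1}$, we get a morphism $\Pol_\cE(V,n)\to\Pol(V,n-d)$. Theorem \ref{thm:K} now provides the two morphisms in the statement.

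To see that $\rho$ is a quasi-isomorphism, fix a weight $p$ and filter by level. This filtration is complete and starts at level $-1$. The differential preserves it, because the constant term of $q$ has positive level. On the associated graded, the differential is the sum of $[\partial,-]$ and the internal differential coming from $\cP$ and $d_A$.

A component of fixed level is a finite sum of coinvariants of complexes
\begin{equation}\label{eq:gr}
\Gamma\bigl(X^{m+p}\times S,\ \cP(m,p)^\sim\otimes\bigl((E^\vee)^{\boxtimes m}\boxtimes E^{\boxtimes p}\bigr)\otimes\Omega^j_S\bigr),
\end{equation}
with external products taken over $S$. Filter \eqref{eq:gr} by the degree in the middle factor. This filtration is finite, and $[\partial,-]$ raises it strictly. So only the internal differential survives on the graded pieces. As in Lemma \ref{lm:model}, these pieces compute the derived sections of $\cP(m,p)^\sim$ tensored with a vector bundle. The local equivalence $\rho$ induces quasi-isomorphisms on them, and hence on $\Pol^p$.

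The constructions are visibly compatible with base change and with $A$-linear isomorphisms $g$. The local vector fields of degree zero and positive level form a pronilpotent Lie algebra. It maps to $\Pol^1_\cP$ for each $\cP$, so its group acts on $\Pol_\cP$ by $\exp(\ad\,\zeta)$, naturally in $\cP$. The factorization $g\circ\exp(\zeta)$ is unique, and the two actions are compatible with conjugation by $g$. This gives the action of local changes of coordinates. On $\Pol(V,n-d)$ it is the usual one.

For a local atlas we thus obtain a zigzag of strict diagrams of Maurer--Cartan spaces, whose backward arrow is an objectwise equivalence. It remains to take homotopy limits.
\end{proof}

The constant term, modulo $R^+$, of the weight two part of a Hamiltonian structure is a cohomology class of the complex $(E\boxtimes E)\otimes\Delta_+\cO_X$ on $X^2\times S$. Here $\partial$ acts through the $\cD$-module structure. We call this class its \defterm{kernel}.

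\begin{prop}\label{prop:biv}
The bivector of the Poisson structure given by Theorem \ref{thm:int} is the image of the kernel under the Gysin map
\[R\Gamma\bigl((E\boxtimes E)\otimes\Delta_+\cO_X\bigr)\longrightarrow R\Gamma(E\boxtimes E)[d]\simeq(\bar V\otimes_{\cO(S)}\bar V)[d].\]
\end{prop}
\begin{proof}
For a dioperad $\cP$ under $\cB$, the action of $\cB(1,1)$ on the outputs makes $\cP(0,2)^\sim$ a complex of left $\cD_{X^2}$-modules. Taking the constant term modulo $R^+$ is a chain map from $\Pol^2_\cP$ to a shift of $R\Gamma((E\boxtimes E)\otimes\cP(0,2)^\sim)$, natural in $\cP$.

So it suffices to show that $\eps=\gamma_2\rho$ on $\cK(0,2)^\sim$ in the derived category of $\cD$-modules. By (D2), both morphisms are determined by maps of sheaves $\cH^0\cK(0,2)^\sim\to\Delta_+\cO_X$. These agree as maps of $\cO$-modules by Theorem \ref{thm:K}, so they are equal.
\end{proof}

\begin{example}\label{ex:EL}
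Let $F$ be a vector bundle on $X$. Let $I$ be a formal local functional of a section of $F$, with no constant or linear term. Take $S=\mathrm{Spec}\,k$ and $E=F\oplus F^![-1]$, and let $q$ be the variational derivative of $I$. This is a local chart, which describes the derived space of formal solutions of the Euler--Lagrange equations.

The pairing of $F$ with $F^!$ is a constant $(-1)$-shifted variational bivector. It is preserved by $q$, because the second variation of $I$ is self-adjoint. Hence the space of global solutions is $(-1-d)$-shifted Poisson, with no boundary conditions imposed.
\end{example}

\section{AKSZ construction without properness}
Let $\fa$ be a Lie algebroid on $X$, locally free of rank $r$, and put $Y=[X/\fa]$. Let $(\Omega_\fa,d_\fa)$ be its Chevalley--Eilenberg algebra. The line bundle $\kappa=\det\fa\otimes\omega$ has a canonical flat $\fa$-connection, for which Stokes' formula holds \cite{ELW}. This formula says that, up to sign,
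\begin{equation}\label{eq:stokes}
d_\fa:\Omega_\fa^{r-1}\otimes\kappa\longrightarrow\Omega^r_\fa\otimes\kappa=\omega
\end{equation}
is contraction with the anchor, $\fa\otimes\omega\to\Omega_X^{d-1}$, followed by the de Rham differential. A \defterm{co-orientation} is a flat section $s$ of $\kappa^{-1}$.

We fix $T=[Z/G]$ as in \S\ref{sec:quot} and put $\cM=\MapSt(Y,T)$.

\subsection{A local atlas of the mapping stack}
Let $S$ be smooth and affine. A point $x:S\to\cM$ consists of a $G$-torsor $P$ on $X\times S$, a flat $\fa$-connection on $P$, and a horizontal equivariant map $z$ from $P$ to the classical locus of $Z$. Put $W=X'\times S$, and let $w:W\to T$ be the induced map. Consider the commutative dg algebra
\[B=\Gamma(X,\cA\otimes\Omega_\fa)\otimes R,\qquad d_B=d_A+d_\fa+d_R .\]
Pullback to $J$ and the anchor give morphisms of dg algebras
\[\Omega^\bullet(W)\longrightarrow\Gamma(X,\cA\otimes\Omega_X^\bullet)\otimes R\longrightarrow B.\]
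Let $\cC_x$ be the completed base change of $\cC_w$ to $B$. It is the algebra of formal functions on the $B$-module
\[V_x=B\otimes_{\cO(W)}\bT_w .\]
The bundle $\bT_w$ is pulled back from a graded bundle $\bT$ on $X\times S$. So $V_x$ is the module attached to $E=\Omega_\fa\otimes\bT$.

The pullback of $P$ has a tautological flat connection along the fibers of $J\to X$. Together with the $\fa$-connection and $z$, it defines a dg augmentation $\cC_x\to B/R^+B$. We translate the coordinate in $\ad P[1]$ by a one-form so that this augmentation becomes the origin. This is allowed, since functions are polynomial in that odd coordinate.

\begin{lm}\label{lm:atlas}
The modules $V_x$, with the vector fields given by the differentials of the $\cC_x$, form a local atlas of $\cM$.
\end{lm}
\begin{proof}
Write the differential as $\nabla^B+q^B$, where $\nabla^B$ is a connection over $(B,d_B)$ and $q^B$ is $B$-multilinear. The part of $\nabla^B$ along $\fa$ is a differential operator of order at most one with coefficients in $\cA$. The remaining part satisfies the Leibniz rule over $A\otimes R$. The terms of $q^B$ are polydifferential operators of order zero. Equation \eqref{eq:Q} says that the differential squares to zero.

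Since the origin is a dg augmentation modulo $R^+$, the constant term lies in $R^+V_x$. The level zero part is the linearization at the origin. As $P$ and $z$ are pulled back from $X\times S$, it equals $d_A+\partial$, where $(E,\partial)$ is the Chevalley--Eilenberg complex of $\fa$ with coefficients in $x^*\bT_T$. So $V_x$ is a local chart.

The augmented algebras $\cC_x$ are functorial in $(S,x)$. In coordinates, the transition maps are $B$-linear formal isomorphisms which fix the origin modulo $R^+$. Such an isomorphism is its level zero part composed with the exponential of a $B$-multilinear vector field of positive level. Hence it is local.

Finally, let $Y'$ be the pullback of $Y$ along $X'_\dR\to X_\dR$. Deformations of the map $Y'\times S\to T$ are sections of the pullback of $T\times_{T_\dR}W_\dR$. They are described by the Maurer--Cartan equation of $\cC_w$ with coefficients in the Chevalley--Eilenberg algebra of $Y'$. This is our chart with $X'$ in place of $J$. Passing from $X$ to $X'$, and then to $J$, does not change the tangent complex $R\Gamma(X\times S,E)$. So it does not change the formal moduli problem, and $V_x$ describes $\cM_x$.
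\end{proof}

\subsection{Transgression}
Let $\Pol_B(V_x,n)$ be the dg Lie algebra of $B$-multilinear polyvectors of positive weight. Up to the shift by $n+1$, an element of weight $p$ is a $B$-valued formal function $F(\phi,\xi)$ of $\phi\in B\otimes\bT$ and $\xi\in B\otimes\bT^\vee[n+1]$, homogeneous of degree $p$ in $\xi$.

The wedge product identifies $\Omega_\fa^!$ with $\Omega_\fa\otimes\kappa[r]$. Therefore
\[E^![n-r+1]=\Omega_\fa\otimes\kappa\otimes\bT^\vee[n+1].\]
If $\xi$ is a section of this bundle, then $s^{p-1}F(\phi,\xi)$ takes values in $\Omega_\fa\otimes\kappa$, with coefficients in $\cA\otimes R$. Its component in $\Omega_\fa^r\otimes\kappa=\omega$ defines a local functional
\[t_s(F)=\int s^{p-1}F(\phi,\xi).\]
For $\fa=T_X$ and $s=1$, this is the formula of \cite{AKSZ} for the shifted cotangent bundle of the target.

\begin{lm}\label{lm:trans}
The map $t_s:\Pol_B(V_x,n)\to\Pol_\loc(V_x,n-r)$ is a morphism of weight-graded dg Lie algebras, strictly natural in $(S,x)$.
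\end{lm}
\begin{proof}
Taking the top component lowers the degree by $r$, so $t_s$ has degree zero. In weight one it is the inclusion of $B$-multilinear vector fields.

The functional $t_s(F)$ involves no derivatives of the fields. Its variational derivatives are therefore $s^{p-1}\partial F/\partial\phi$ and $s^{p-1}\partial F/\partial\xi$. If $F'$ has weight $p'$, then $[F,F']$ has weight $p+p'-1$, and
\[[t_s(F),t_s(F')]=\int s^{p+p'-2}[F,F']=t_s([F,F']).\]
In particular $t_s$ commutes with $[q^B,-]$.

By \eqref{eq:stokes}, the operator induced by $\nabla^B$ on the dual fields $\xi$ is the dual connection twisted by $\kappa$. So $[\nabla^B,t_s(F)]$ is obtained by applying $d_A+d_R$ to the value of the functional and subtracting the terms where $\nabla^B$ is applied to one argument. The same description holds for $t_s([\nabla^B,F])$, with $d_B$ in place of $d_A+d_R$; here we use that $s$ is flat. Up to sign, the difference is
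\[\int d_\fa\bigl(s^{p-1}F(\phi,\xi)\bigr).\]
The integrand is a divergence by \eqref{eq:stokes}, so this vanishes.

Finally, $t_s$ commutes with base change and with $B$-linear isomorphisms. It commutes with $\exp(\ad\,\zeta)$ for $B$-multilinear $\zeta$, since it is a morphism of Lie algebras. This proves naturality.
\end{proof}

\subsection{The AKSZ theorem}
\begin{thm}\label{thm:aksz}
Let $X$ be smooth and quasi-projective of dimension $d$, let $\fa$ be a Lie algebroid of rank $r$ on $X$, and let $s$ be a co-orientation of $Y=[X/\fa]$. For every quotient stack $T=[Z/G]$ as in \S\ref{sec:quot}, there is a map
\[\Pois(T,n)\longrightarrow\Pois\bigl(\MapSt(Y,T),\,n-d-r\bigr).\]
At a point $x$, the bivector of the image of $\pi$ is the Gysin image of the kernel
\[\int s\cdot(x^*\pi_2)(\xi_1,\xi_2).\]
\end{thm}
\begin{proof}
The assignment $(S,x)\mapsto(X'\times S,w)$ is a functor. Restrict along it, and then extend scalars from $\Omega^\bullet(W)$ to $B$. This gives a map
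\[\Pois(T,n)\longrightarrow\holim_{(S,x)}\underline{\mathrm{MC}}\Bigl(\prod_{p\geq2}\Pol_B^p(V_x,n)\Bigr).\]
By Lemma \ref{lm:trans}, the right-hand side maps to $\Ham(\cM,n-r)$, for the local atlas of Lemma \ref{lm:atlas}. By Theorem \ref{thm:int}, this space maps to $\Pois(\cM,n-r-d)$. The kernel of $t_s(\pi_2)$ is the one in the statement, so Proposition \ref{prop:biv} gives the bivector.
\end{proof}

\begin{thm}\label{thm:vect}
Let $G$ be an affine algebraic group. Every $c\in(\Sym^2\fg)^G$ defines a $(2-2d)$-shifted Poisson structure on the derived stack $\MapSt(X_\dR,BG)$ of flat $G$-bundles. Its bivector at a family $P$ over $S$ is the image of $c$ under the Gysin map
\[H^0_\dR(X\times S/S,\ \ad P\otimes\ad P)\longrightarrow H^{2d}_\dR(X^2\times S/S,\ \ad P\boxtimes\ad P).\]
In particular, Theorem \ref{B} holds.
\end{thm}
\begin{proof}
Take $\fa=T_X$. Then $Y=X_\dR$, $r=d$, and $\kappa=\cO_X$ with the trivial connection. Apply Theorem \ref{thm:aksz} to $s=1$ and to the structure of Example \ref{ex:BG}. The map $\alpha\mapsto\int\alpha\wedge\xi_1\wedge\xi_2$ is the standard identification of the de Rham complex of $X$ with a shift of the de Rham complex of $\Delta_+\cO_X$. Its composite with $\gamma_2$ is the Gysin map in de Rham cohomology, which gives the formula.

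For $\Vect^\nabla(X)$, take $G=\mathrm{GL}_N$ and $c=\sum e_{ij}\otimes e_{ji}$ in each rank $N$. A field-valued point is defined over a finitely generated field, so it factors through a smooth affine scheme $S$. Let $\cF$ be such a point. The trace form and Poincar\'e duality identify the dual of $H^\bullet_\dR(X,\End\,\cF)$ with $H^{\bullet}_{\dR,c}(X,\End\,\cF)[2d]$. Contraction with the class of the diagonal is then the map which forgets supports.
\end{proof}

So the rank of the bivector at $\cF$ is the dimension of the image of $H^\bullet_{\dR,c}$ in $H^\bullet_\dR$. It is the same bivector as the one given by the Lagrangian restriction to the formal boundary in \cite{PT2}.

\begin{example}\label{ex:sources}
Let $T$ be any $n$-shifted Poisson quotient stack. None of the following requires $X$ to be proper.
\begin{itemize}
\item Let $\fa=T_X$ with zero anchor and zero bracket, and let $s=1$. Then $\MapSt(X_{\mathrm{Dol}},T)$ is $(n-2d)$-shifted Poisson. For $T=BG$ this is the stack of Higgs bundles.
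\item Let $D\subset X$ be a normal crossings divisor and $\fa=T_X(-\log D)$. Then $\kappa^{-1}=\cO(D)$, and its canonical section is flat, since it is flat away from $D$. We obtain an $(n-2d)$-shifted Poisson structure. For $T=BG$ it lives on the stack of logarithmic flat connections.
\item Let $\fa=0$. Every section of $\omega^{-1}$ makes $\MapSt(X,T)$ an $(n-d)$-shifted Poisson stack. Its zero divisor may be singular, non-reduced or empty. Taking $T=BG$, the stack of $G$-bundles is $1$-shifted Poisson on any curve with a vector field, $0$-shifted Poisson on any Poisson surface, and $(-1)$-shifted Poisson on any open Calabi--Yau threefold.
\end{itemize}
\end{example}

\end{document}
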